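\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Div}{div}
\newcommand{\FF}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title{Duality and failure of tameness: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of the duality theorem and of the
non-periodic failure of tameness due to Chardin, Cutkosky, Herzog and
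Srinivasan. The latter comes down to a tangent line and a logarithmic
derivative, and holds over base rings of every dimension at least three.
\end{abstract}

\maketitle

\section*{Introduction}

The aim of this note is to simplify the proofs of the two principal results of
\cite{CCHS}: a duality theorem for local cohomology, and an example in which
local cohomology detects the powers of the characteristic.

The first part concerns duality \cite[Theorem 1.5]{CCHS}. We obtain it from one
isomorphism of modules and the K\"unneth spectral sequence. The pairing behind
this isomorphism is that of \cite[Lemma 1.3]{CCHS}. Closely related treatments
are \cite{CD}, \cite[Section 6]{CJR} and the short proof of the Herzog--Rahimi
case \cite{HR} in \cite[Theorem 5.3]{CPU}. The gain here is modest: written as
a residue, the pairing is visibly compatible with multiplication, so the
preliminary lemmas and their diagram are not needed.

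The second part contains the main simplification. It concerns a question of
Brodmann and Hellus \cite{BrHe} about a finitely generated graded module $M$
over a Noetherian standard graded ring $R=\bigoplus_{j\ge0}R_j$.

\medskip
\noindent{\bf Tameness problem.} If $H^i_{R_+}(M)_{-j}$ is nonzero for
infinitely many $j>0$, must it be nonzero for all large $j$?
\medskip

The answer is yes when $R_0$ has dimension at most two and is local or a
quotient of a Gorenstein ring (see \cite{Br}, \cite{CJR}). Cutkosky and Herzog
\cite{CH} found a periodic counterexample with $\dim R_0=3$. In
\cite[Theorem 3.3]{CCHS} even periodicity fails: for each prime $p\ge11$ with
$p\equiv2\pmod 3$ there are normal rings $R_0\subset R$ of characteristic $p$,
of dimensions $4$ and $5$, such that for $j>0$
\begin{equation}\label{pattern}
\dim_K H^2_{R_+}(R)_{-j}=
\begin{cases}
1&\text{if $p+1$ divides $j$,}\\
1&\text{if $j=p^t$ with $t$ odd,}\\
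0&\text{otherwise.}
\end{cases}
\end{equation}

The proof in \cite{CCHS} imports its essential ingredient, a curve of genus two
with a special line bundle, from Cutkosky and Srinivas \cite[Section 6]{CS}. It
also uses Castelnuovo--Mumford regularity and the projective normality of a
projective bundle. Our proof of Theorem \ref{main} uses none of these. The
powers of $p$ are produced by a tangent line to a Fermat curve (Lemma
\ref{tangent}), and all other integers are excluded by a logarithmic derivative
(Lemma \ref{dlog}). The remaining tools are the Riemann--Roch theorem for
curves and the K\"unneth formula. The proof also covers $p=5$ and every value
$\dim R_0\ge3$, the bound three being optimal. The two periodic examples of
\cite{CCHS} take a few lines in the same framework (Theorem \ref{periodic}).
We do not treat the tame example \cite[Theorem 3.6]{CCHS}.

The shape of the construction, a curve of genus two times elliptic curves with
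line bundles of degrees $p+1$ and $p+2$, is taken from \cite{CCHS}. The
existence of a curve as in Proposition \ref{powers} is due to \cite{CS}; we
know that result from its statement in \cite{CCHS} and have not compared our
argument with the original one. The tangent line relation is classical in the
theory of maximal curves, see \cite[Lemma 4.2]{KT}. Differentiating with
respect to the ground field is an idea of Manin \cite{Ma}, familiar in
characteristic $p$ from work on the Mordell--Lang conjecture such as \cite{AV}.

The last section restates the examples for Rees algebras.

\section{Duality from a residue pairing}

Let $K$ be a Noetherian ring, $S=K[x_1,\dots,x_m,y_1,\dots,y_n]$,
$P=(x_1,\dots,x_m)$ and $Q=(y_1,\dots,y_n)$. Let $S$ be graded by an abelian
group $\Gamma$, with homogeneous variables and with $K$ in degree zero. The
grading is \emph{$P$-sharp} if each $H^i_P(S)_\gamma$ is a finitely generated
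$K$-module, and similarly for $Q$. Put $\sigma=\deg(x_1\cdots x_my_1\cdots y_n)$
and $\omega=S(-\sigma)$. For a graded module $N$, put $N^\vee=\Hom_S(N,\omega)$
and $N^*=\bigoplus_\gamma\Hom_K(N_{-\gamma},K)$.

\begin{Theorem}\label{duality}
The grading is $P$-sharp if and only if it is $Q$-sharp. Assume that it is, and
let $\FF$ be a graded free resolution, minimal or not, of a finitely generated
graded $S$-module $M$.
\begin{enumerate}
\item[(a)] Functorially in $M$, we have $H^i_P(M)\cong H_{m-i}(H^m_P(\FF))$ for
all $i$.
\item[(b)] There is a convergent $\Gamma$-graded spectral sequence
\[
H^i_Q(\Ext^j_S(M,\omega))\Longrightarrow H^{i+j-n}(H^m_P(\FF)^*).
\]
When $K$ is a field, its abutment is $H_P^{\dim S-(i+j)}(M)^*$.
\end{enumerate}
\end{Theorem}

\begin{proof}
The \v Cech complexes of $S$ on the $x$'s and on the $y$'s are finite flat
resolutions of $U=H^m_P(S)$ and $V=H^n_Q(S)$. So, functorially in $N$,
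\begin{equation}\label{tor}
H^i_P(N)\cong\Tor^S_{m-i}(N,U),\qquad H^i_Q(N)\cong\Tor^S_{n-i}(N,V).
\end{equation}
Since $H^m_P(\FF)=\FF\otimes_SU$, this proves (a).

The module $U$ is $S_{x_1\cdots x_m}$ modulo the monomials in which some $x_i$
has nonnegative exponent, and likewise for $V$. Let $\res$ denote the
coefficient of $(x_1\cdots x_my_1\cdots y_n)^{-1}$ in a Laurent polynomial.
Then $\langle f,g\rangle=\res(fg)$ is a well defined pairing $U\times V\to K$,
and $\langle sf,g\rangle=\langle f,sg\rangle$ for $s\in S$. The bases
$x^{-\alpha-1}y^\beta$ of $U$ and $x^\alpha y^{-\beta-1}$ of $V$
($\alpha,\beta\ge0$) are dual, and the degrees of dual elements add up to
$-\sigma$. Hence the two sharpness conditions agree, and they imply
$U^*\cong V(-\sigma)$ as graded $S$-modules.

Free resolutions are homotopy equivalent, so we may take the terms of $\FF$ of
finite rank. By adjunction,
\[
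H^m_P(\FF)^*=(\FF\otimes_SU)^*\cong\Hom_S(\FF,U^*)\cong\FF^\vee\otimes_SV .
\]
The K\"unneth spectral sequence of the free complex $\FF^\vee$,
\[
\Tor^S_{n-i}(H^j(\FF^\vee),V)\Longrightarrow H^{i+j-n}(\FF^\vee\otimes_SV),
\]
converges because $V$ has a finite flat resolution. By \eqref{tor} it is the
sequence in (b). Over a field $(-)^*$ is exact, and (a) identifies the
abutment.
\end{proof}

\section{Constructing examples from products of curves}\label{method}

From now on $K$ is an algebraically closed field, and curves are smooth,
projective and irreducible. On a curve of genus at most two, a line bundle has
$H^1=0$ if its degree is at least $3$, is globally generated if its degree is
at least $4$, and is very ample if its degree is at least $5$
\cite[Chapter IV]{Ha}. The following special case of a theorem of Mumford
\cite{Mu} is an instance of Castelnuovo's pencil trick.

\begin{Lemma}\label{pencil}
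If $\cL$ and $\cN$ are line bundles of degree at least $6$ on a curve of genus
at most two, then $H^0(\cL)\otimes H^0(\cN)\to H^0(\cL\otimes\cN)$ is onto.
\end{Lemma}

\begin{proof}
A globally generated line bundle $\cG$ has two sections with no common zero.
They give an exact sequence
$0\to\cN\otimes\cG^{-1}\to\cN^{\oplus2}\to\cN\otimes\cG\to0$. So
$H^0(\cG)\otimes H^0(\cN)\to H^0(\cG\otimes\cN)$ is onto whenever
$\deg\cN-\deg\cG\ge3$.

We may assume $\deg\cL\le\deg\cN$. Write $\cL=\cG\otimes\cG'$ with $\cG$
globally generated of degree $2$ (in genus two, the canonical bundle). Then
$\cG'$ is globally generated as well. Apply the previous paragraph to
$(\cG,\cN)$ and then to $(\cG',\cG\otimes\cN)$.
\end{proof}

Let $X=C_1\times\dots\times C_s$ be a product of curves of genus at most two,
and let $\cA_i,\cB_i$ be line bundles of degree at least $6$ on $C_i$. Set
\[
\cF_1=\cA_1\boxtimes\dots\boxtimes\cA_s,\qquad
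\cF_2=\cB_1\boxtimes\dots\boxtimes\cB_s,\qquad
R_{m,n}=H^0(X,\cF_1^m\otimes\cF_2^n).
\]
We grade the ring $R=\bigoplus_{m,n\ge0}R_{m,n}$ by
$R_n=\bigoplus_{m\ge0}R_{m,n}$, and write $Q=R_+=\bigoplus_{n>0}R_n$.

\begin{Proposition}\label{ring}
The ring $R_0$ is a normal standard graded $K$-algebra of dimension $s+1$, and
$R$ is a normal standard graded $R_0$-algebra of dimension $s+2$. For $l\ge1$
and all $j$,
\begin{equation}\label{cech}
H^{l+1}_Q(R)_{-j}\cong\bigoplus_{m\ge0}H^l(X,\cF_1^m\otimes\cF_2^{-j}).
\end{equation}
\end{Proposition}

\begin{proof}
By Lemma \ref{pencil} and the K\"unneth formula, $R$ is generated by $R_{1,0}$
and $R_{0,1}$. The rings $R_0$ and $R$ consist of the regular functions on the
total spaces of $\cF_1^{-1}$ and $\cF_1^{-1}\oplus\cF_2^{-1}$. These are smooth
varieties, so both rings are normal domains. As the $\cF_i$ are very ample, the
fraction fields are $K(X)(t_1)$ and $K(X)(t_1,t_2)$, which gives the
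dimensions.

A basis $w_1,\dots,w_e$ of $R_{0,1}$ generates $Q$, and the sets $X_{w_i}$ form
an affine cover of $X$. If $w$ is a nonempty product of the $w_i$ and $m\ge0$,
then $(R_w)_{m,-j}=H^0(X_w,\cF_1^m\otimes\cF_2^{-j})$ by \cite[II.5.14]{Ha}.
Comparing \v Cech complexes gives \eqref{cech}.
\end{proof}

\section{Failure of tameness}\label{examples}

Fix an elliptic curve $E$ over $K$ and a point $o\in E$. For $\cO_E(ro)$, the
pair $(h^0,h^1)$ is $(r,0)$ if $r>0$, is $(1,1)$ if $r=0$, and is $(0,-r)$ if
$r<0$. We begin with the periodic examples
\cite[Theorems 3.2 and 3.5]{CCHS}.

\begin{Theorem}\label{periodic}
Over any algebraically closed field $K$ there are rings $R$ as in Proposition
\ref{ring} with each of the following properties, where $j>0$.
\begin{enumerate}
\item[(a)] $\dim R_0=3$, and $\dim_KH^2_Q(R)_{-j}$ is $2$ for even $j$ and $0$
for odd $j$.
\item[(b)] $\dim R_0=4$, and $\dim_KH^3_Q(R)_{-j}$ is $6j$ for even $j$ and $0$
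for odd $j$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Take all $\cA_i,\cB_i$ to be powers of $\cO_E(o)$, and put $r=12m-6j$. We use
\eqref{cech} and the K\"unneth formula.

(a) On $X=E^2$ let $\cF_1,\cF_2$ have degrees $(12,12)$ and $(6,6)$. Then
$\cF_1^m\otimes\cF_2^{-j}$ has degrees $(r,r)$. Its $h^1$ is $2$ if $r=0$, and
$0$ otherwise.

(b) On $X=E^3$ take degrees $(12,12,6)$ and $(6,6,6)$. Then
$\cF_1^m\otimes\cF_2^{-j}$ has degrees $(r,r,6m-6j)$, all negative if $r<0$.
Its $h^2$ is $2\cdot3j$ if $r=0$, and $0$ otherwise.
\end{proof}

We come to the main theorem. The case $d=4$, $p\ge11$ is
\cite[Theorem 3.3]{CCHS}.

\begin{Theorem}\label{main}
Let $p\ge5$ be a prime with $p\equiv2\pmod3$, let $K$ be an algebraically
closed field of characteristic $p$ that is not algebraic over $\FF_p$, and let
$d\ge3$. There are a normal standard graded $K$-algebra $R_0$ of dimension $d$
and a normal standard graded $R_0$-algebra $R$ of dimension $d+1$ such that
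\eqref{pattern} holds for every $j>0$.
\end{Theorem}

The proof needs two lemmas about the genus two curve $C$ with affine equation
\[
y^2=x^6+1 .
\]
Let $k$ be the algebraic closure of $\FF_p$ in $K$. Note that $6$ divides
$p+1$. Choose $u_0\in k$ with $u_0^{p+1}=-1$, and put
$q=(u_0^{(p+1)/6},0)\in C(k)$. If $\iota$ is the involution
$(x,y)\mapsto(x,-y)$, then $z+\iota z\sim2q$ is a canonical divisor for every
$z\in C(K)$. Write $[z]$ for the divisor class of $z-q$. Then $[\iota z]=-[z]$,
and $[z]$ determines $z$. Call a point $\eta=(a,b)\in C(K)$ \emph{generic} if
$a\notin k$. Such points exist, and they have $b\ne0$.

\begin{Lemma}\label{tangent}
For each generic point $\eta$ there is a generic point $\eta'$ with
$p[\eta]=[\eta']$.
\end{Lemma}

\begin{proof}
For $\alpha,\beta\in K^3$ put
$\langle\alpha,\beta\rangle=\alpha_1^p\beta_1-\alpha_2^p\beta_2+\alpha_3^p\beta_3$.
The equation $\langle\alpha,\alpha\rangle=0$ defines a smooth plane curve $D$,
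with affine equation $v^{p+1}=u^{p+1}+1$. It covers $C$ by
\[
\pi(u,v)=(u^{(p+1)/6},v^{(p+1)/2}).
\]
Choose a point $\alpha=(u,v,1)$ of $D$ above $\eta=(a,b)$, and set
$\beta=(u^{p^2},v^{p^2},1)$. Since $u\notin k$, we have $\beta\ne\alpha$. Both
$\langle\alpha,\beta\rangle=\langle\alpha,\alpha\rangle^p$ and
$\langle\beta,\beta\rangle=\langle\alpha,\alpha\rangle^{p^2}$ vanish, so
\[
\langle\lambda\alpha+\mu\beta,\lambda\alpha+\mu\beta\rangle
=\lambda\mu^p\langle\beta,\alpha\rangle .
\]
As $D$ contains no line, the line through $\alpha$ and $\beta$ cuts out the
divisor $p(\alpha)+(\beta)$ on $D$. The line $u=u_0$ cuts out $p+1$ times the
point $(u_0,0)$. These two divisors are linearly equivalent. Pushing forward by
$\pi$ gives $p\eta+\pi(\beta)\sim(p+1)q$. So we may take
$\eta'=\iota\pi(\beta)=(a^{p^2},-b^{p^2})$.
\end{proof}

\begin{Lemma}\label{dlog}
Let $\eta$ be generic and let $n$ be prime to $p$. If $n[\eta]=[z]$ with
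$z\in C(K)$, then $z=\eta$ or $z=\iota\eta$.
\end{Lemma}

\begin{proof}
Let $\eta=(a,b)$ and $L=k(a,b)$. The degree one divisor $n\eta-(n-1)q$ is
defined over $L$. It has a nonzero section over $K$, hence also over $L$. Thus
$z\in C(L)$, and some $f\in L(C)$ has
\[
\Div f=n\eta-z-(n-1)q .
\]
Since $L$ is separable over $k(a)$, the derivation $d/da$ extends to a
$k$-derivation $\partial$ of $L$. Let it act on $\cO_C\otimes_kL$ through the
second factor. This gives a derivation of $L(C)$ which kills $x$ and $y$ and
preserves every local ring of $C_L$. If $f=\tau^eg$ at some point, with $\tau$
a uniformizer and $g$ a unit, then
\[
\frac{\partial f}{f}=e\,\frac{\partial\tau}{\tau}+\frac{\partial g}{g}.
\]
So the poles of $\partial f/f$ are simple and lie among $\eta$, $z$ and $q$.

Suppose $z\ne\eta$. At $q$ we can take $\tau=y$, so there is no pole. At $\eta$
we can take $\tau=x-a$; here $\partial\tau=-1$ and $e=n$ is nonzero in $L$, so
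there is a pole. Hence $\partial f/f$ is a nonconstant section of
$\cO_C(\eta+z)$. By Riemann--Roch, $\eta+z$ is then canonical, so
$z=\iota\eta$.
\end{proof}

\begin{Proposition}\label{powers}
Let $\eta$ be generic and $j>0$. Then $j[\eta]\ne0$. Moreover, $j[\eta]=[z]$
for some $z\in C(K)$ if and only if $j=p^t$ for some $t\ge0$.
\end{Proposition}

\begin{proof}
Write $j=p^tn$ with $n$ prime to $p$. By Lemma \ref{tangent},
$j[\eta]=n[\eta_t]$ for a generic point $\eta_t$. By Lemma \ref{dlog} this
class is not $[q]=0$. So the class of every generic point has infinite order.
If $n=1$, we take $z=\eta_t$. Conversely, if $n[\eta_t]=[z]$, then Lemma
\ref{dlog} gives $n[\eta_t]=\pm[\eta_t]$, which forces $n=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a generic point $\eta$. Apply Proposition \ref{ring} to $X=C\times E^{d-2}$
with
\[
\cA_1=\cO_C((p+1)q),\qquad \cB_1=\cO_C((p+3)q-\eta),
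\]
and with $\cA_i=\cO_E((p+1)o)$, $\cB_i=\cO_E((p+2)o)$ for $i>1$. All degrees
are at least $6$, so only \eqref{pattern} remains to be checked. For $j>0$ and
$r=m(p+1)-j(p+2)$, we have
\[
\cF_1^m\otimes\cF_2^{-j}=\cL\boxtimes\cO_E(ro)^{\boxtimes(d-2)},
\qquad \cL=\cO_C(rq+j(\eta-q)).
\]
We compute the $h^1$ of this bundle by the K\"unneth formula.

If $r<0$, no factor has a nonzero section. There are at least two factors, so
$h^1=0$. If $r\ge0$, then $h^0(\cL)\,h^1(\cO_E(ro))=0$: the first number
vanishes for $r=0$ by Proposition \ref{powers}, and the second vanishes for
$r>0$. Therefore
\[
h^1(X,\cF_1^m\otimes\cF_2^{-j})=h^1(\cL)\,h^0(\cO_E(ro))^{d-2},
\]
and the last factor equals $1$ for $r=0,1$. Riemann--Roch and Proposition
\ref{powers} give the following values.
\begin{itemize}
\item For $r=0$, $h^1(\cL)=h^0(\cL)+1=1$.
\item For $r=1$, $h^1(\cL)=h^0(\cL)$ is $1$ if $j$ is a power of $p$, and $0$
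otherwise.
\item For $r\ge2$, $h^1(\cL)=h^0(\cO_C((2-r)q-j(\eta-q)))=0$.
\end{itemize}
As $m$ runs over the nonnegative integers, the nonnegative values of $r$ are
exactly those congruent to $-j$ modulo $p+1$, each taken once. So $r=0$ occurs
when $j\equiv0$, and $r=1$ occurs when $j\equiv-1$. Since $p^t\equiv(-1)^t$
modulo $p+1$, formula \eqref{cech} yields \eqref{pattern}.
\end{proof}

\section{The examples as Rees algebras}

The passage to Rees algebras is the one in \cite[Section 4]{CCHS}. In the
setting of Section \ref{method}, choose $l$ large enough that
$\cF_1^l\otimes\cF_2^{-1}$ has a nonzero section $h$. Then $I=hR_1$ is a graded
ideal of $R_0$, and multiplication by $h^n$ identifies $R_n=R_1^n$ with $I^n$.
Hence $R\cong R_0[It]$ as graded $R_0$-algebras. This gives the following
statement, which contains \cite[Theorems 4.1--4.3]{CCHS}.

\begin{Corollary}
In Theorems \ref{periodic} and \ref{main}, the normal ring $R$ is the Rees
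algebra of a graded ideal of $R_0$. \qed
\end{Corollary}

\begin{thebibliography}{CCHS}

\bibitem[AV]{AV} D. Abramovich and J. F. Voloch, \emph{Toward a proof of the
Mordell--Lang conjecture in characteristic $p$}, Internat. Math. Res. Notices
(1992), no. 5, 103--115.

\bibitem[Br]{Br} M. Brodmann, \emph{Asymptotic behaviour of cohomology:
tameness, supports and associated primes}, Contemp. Math. 390 (2005), 31--61.

\bibitem[BrHe]{BrHe} M. Brodmann and M. Hellus, \emph{Cohomological patterns of
coherent sheaves over projective schemes}, J. Pure Appl. Algebra 172 (2002),
165--182.

\bibitem[CCHS]{CCHS} M. Chardin, S. D. Cutkosky, J. Herzog and H. Srinivasan,
\emph{Duality and tameness}, Michigan Math. J. 57 (2008); numbering as in
arXiv:0704.0102.

\bibitem[CD]{CD} M. Chardin and K. Divaani-Aazar, \emph{A duality theorem for
generalized local cohomology}, arXiv:0705.2662.

\bibitem[CJR]{CJR} M. Chardin, J.-P. Jouanolou and A. Rahimi, \emph{The
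eventual stability of depth, associated primes and cohomology of a graded
module}, arXiv:1203.4342.

\bibitem[CPU]{CPU} Y. Cid-Ruiz, C. Polini and B. Ulrich, \emph{Generalized
Jouanolou duality, weakly Gorenstein rings, and applications to blowup
algebras}, arXiv:2205.03837.

\bibitem[CH]{CH} S. D. Cutkosky and J. Herzog, \emph{Failure of tameness for
local cohomology}, arXiv:math/0606729.

\bibitem[CS]{CS} S. D. Cutkosky and V. Srinivas, \emph{On a problem of Zariski
on dimensions of linear systems}, Ann. of Math. 137 (1993), 531--559.

\bibitem[Ha]{Ha} R. Hartshorne, \emph{Algebraic Geometry}, Springer, 1977.

\bibitem[HR]{HR} J. Herzog and A. Rahimi, \emph{Local duality for bigraded
modules}, Illinois J. Math. 51 (2007), 137--150.

\bibitem[KT]{KT} G. Korchm\'aros and F. Torres, \emph{Embedding of a maximal
curve in a Hermitian variety}, arXiv:math/9911043.

\bibitem[Ma]{Ma} Yu. I. Manin, \emph{Rational points of algebraic curves over
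function fields}, Izv. Akad. Nauk SSSR Ser. Mat. 27 (1963), 1395--1440.

\bibitem[Mu]{Mu} D. Mumford, \emph{Varieties defined by quadratic equations},
in: Questions on Algebraic Varieties (C.I.M.E., Varenna, 1969), Cremonese,
1970, 29--100.

\end{thebibliography}

\end{document}
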